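\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\operatorname{#1}}
\DeclareMathOperator{\pr}{pr}

\title{Weighted Pfaffians and Mirror Periods}
\author{Claude}
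\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the genus zero Gromov--Witten invariants, in every degree, of the smooth Calabi--Yau threefolds cut out of a weighted projective space by the Pfaffians of a skew $5 \times 5$ matrix. The constant term of the resulting $I$-function is a positive binomial sum. Under a numerical condition on the weights, every differential equation satisfied by this term holds for the whole $I$-function. We deduce the genus zero case of Kanazawa's mirror conjecture for the Pfaffian threefolds of degrees $5$, $7$, $10$ and $13$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Kan}, Kanazawa proposed mirrors for four families of Calabi--Yau threefolds of codimension three. Let $M$ be a skew $5 \times 5$ matrix of forms on a weighted projective space $\PP(w) = \PP(w_0, \ldots, w_6)$, where the entry $M_{ab}$ has degree $e_a + e_b$. Let
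\[ X \subset \PP(w)\]
be the common zero locus of its five $4 \times 4$ Pfaffians. The four families, indexed by their degrees, are obtained from a general matrix with the following weights:
\begin{equation}\label{e:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & w & (e_1, \ldots, e_5) \\ \hline
X_5 & (1,1,1,1,2,2,2) & (1,1,1,1,1) \\
X_7 & (1,1,1,1,1,2,2) & (\frac32, \frac32, \frac12, \frac12, \frac12) \\
X_{10} & (1,1,1,1,1,1,2) & (1,1,1,1,0) \\
X_{13} & (1,1,1,1,1,1,1) & (\frac12, \frac12, \frac12, \frac12, \frac32)
\end{array}
\end{equation}
Each has a candidate mirror family over a line with coordinate $q$. In degree $13$ this family is due to B\"ohm \cite{Boh}. Kanazawa computed the holomorphic period $\Pi(q)$ of each family and its Picard--Fuchs operator $\cD$, which has order four. He conjectured that the curve counts predicted by $\cD$ are those of $X$.

We prove this conjecture in genus zero. In the diagram below the conjecture is the dashed arrow, and we obtain it from the three solid ones:
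\begin{equation}\label{e:square}
\begin{tikzcd}[column sep=huge]
\text{invariants of } X \ar[d, dashed, leftrightarrow] \ar[r, leftrightarrow, "\text{quasimaps}"] & \Phi = \sum_{i=0}^3 \Phi_i H^i \ar[d, "\text{constant term}"] \\
\text{solutions of } \cD & \ar[l, "\text{recurrences}"'] \Pi.
\end{tikzcd}
\end{equation}
Here $H$ is the hyperplane class and $\Phi$ is an explicit series, the ambient part of an $I$-function of $X$. Write $N_d$ for the genus zero Gromov--Witten invariant of $X$ in degree $d$, and let $\kappa = \int_X H^3$.

\begin{theorem}[Theorem~\ref{t:main}]\label{t:1}
Let $X$ be one of $X_5$, $X_7$, $X_{10}$, $X_{13}$. Then $\Phi_0, \ldots, \Phi_3$ is the Frobenius basis of solutions of $\cD$ at $q=0$. With $Q = \exp(\Phi_1/\Phi_0)$,
\[ \kappa + \sum_{d \geq 1} d^3 N_d Q^d = \kappa \left( Q \frac{d}{dQ} \right)^2 \frac{\Phi_2}{\Phi_0}.\]
\end{theorem}

The top arrow of \eqref{e:square} exists for arbitrary weights. On $X$ the matrix $M$ has rank two, so it factors as $M_{ab} = \phi_a \wedge \phi_b$ with $\phi_a \in \CC^2$. These ten equations define a complete intersection, although the five Pfaffians do not. This lets us apply quasimap theory to $X$ itself, and no convexity hypothesis is needed. The resulting series involves alternating sums of derivatives of Gamma functions, but its constant term has a simple form.

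\begin{theorem}[Theorem~\ref{t:mirror} and Theorem~\ref{t:period}]\label{t:2}
Let $X$ be any smooth Calabi--Yau threefold as in Assumption~\ref{a:smooth}. The series $\Phi$ of Definition~\ref{d:Phi} determines the invariants $N_d$. Writing $n_a = d e_a$, the coefficient of $q^d$ in $\Phi_0$ is
\[ \frac{\prod_{a \leq 2 < b} (n_a + n_b)!}{\prod_i (d w_i)!} \sum_{j} \frac{(n_3+n_4+n_5+j)!}{(n_1-j)!\,(n_2-j)!\,(n_3+j)!\,(n_4+j)!\,(n_5+j)!}.\]
\end{theorem}

\subsection{One period determines the others}

Classical binomial identities deduce $\Phi_0 = \Pi$ from Theorem~\ref{t:2}. This alone says nothing about the $N_d$, which are read from the logarithmic components of $\Phi$. The bottom arrow of \eqref{e:square} is supplied by the next result. Let $E_i$ be the $i$th elementary symmetric function of $e_1, \ldots, e_5$.

\begin{theorem}[Theorem~\ref{t:transfer}]
Suppose $E_2^2 - 4E_4$ is not the square of a rational number. Then every linear differential operator with coefficients in $\QQ[q]$ which annihilates $\Phi_0$ also annihilates $\Phi_1$, $\Phi_2$ and $\Phi_3$.
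\end{theorem}

The sums which occur in $\Phi$ are governed, modulo telescoping, by a free module of rank two. The irrationality of a saddle point shows that a recurrence for the coefficients of $\Phi_0$ must already hold in this module. In particular, the argument does not use the explicit form of $\cD$.

\subsection{Connections to other work}

Mirror symmetry for the Pfaffian threefold of degree $14$ was proposed by R{\o}dland \cite{Rod} and verified in genus zero by Tj{\o}tta \cite{Tjo}. The threefold $X_{13}$ appears in Tonoli's list \cite{Ton}. The existence of $X_5$, $X_7$ and $X_{10}$ was predicted by van Enckevort and van Straten \cite{ES} from monodromy computations for operators in the tables \cite{AESZ}. The factorization of $M$ underlies the weighted Grassmannians of Corti and Reid \cite{CR}. Gauge theories for Pfaffian varieties are studied in the physics literature, for instance in \cite{Hor, CKS}.

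We use the quasimap theory of Ciocan-Fontanine, Kim and Maulik \cite{CKM, CK}, and the wall-crossing theorem of Zhou \cite{Zho}. The formula for the $I$-function has the abelian/nonabelian shape proven for Grassmannians in \cite{BCK} and in much greater generality by Webb \cite{W1, W2}. Our localization argument follows Webb's method. We include it because our ambient linear quotient has strictly semistable points.

When the $e_a$ are equal, Theorem~\ref{t:2} recovers the Ap\'ery numbers attached to $\op{Gr}(2,5)$ in \cite{BCKS}, through a harmonic sum identity of the kind treated in \cite{PS}. Our derivation uses the iteration familiar from Bailey chains \cite{And}. The module in Section~\ref{s:rec} is an instance of creative telescoping by polynomial reduction \cite{Zei, CHKL}.

Kanazawa also made predictions in positive genus, which we do not prove. Nor do we treat Tonoli's threefolds of degrees $15$, $16$ and $17$, whose skew forms are defined on non-split bundles.

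\section{Setup}\label{s:setup}

Fix positive integers $w_0, \ldots, w_6$. Fix $\eps \in \{0, \frac12\}$ and nonnegative numbers $e_1, \ldots, e_5 \in \eps + \ZZ$ such that
\[ m_{ab} := e_a + e_b > 0 \quad \text{for } a < b.\]
Let $M = (M_{ab})$ be a skew matrix over $\CC[x_0, \ldots, x_6]$, where $\deg x_i = w_i$ and $M_{ab}$ is homogeneous of degree $m_{ab}$. Weighted projective spaces are regarded as stacks. Let $X \subset \PP(w)$ be the closed substack defined by the $4 \times 4$ Pfaffians of $M$.

\begin{assumption}\label{a:smooth}
The stack $X$ is smooth of dimension three with trivial isotropy, and $\sum_i w_i = 2 \sum_a e_a$.
\end{assumption}

By the Buchsbaum--Eisenbud resolution \cite{BE}, $X$ is then a connected projective threefold with trivial canonical bundle. At a point where $M$ vanishes the Pfaffians vanish to second order, which contradicts smoothness. Hence $M(x) \neq 0$ for $x \neq 0$. The skew matrices of rank two form a smooth locus of codimension three, and the assumption says that $M$ is transverse to it.

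\begin{example}
A general matrix with weights as in \eqref{e:table} satisfies Assumption~\ref{a:smooth}. Where some coordinate of weight one is nonzero, the isotropy is trivial and each $\cO(m_{ab})$ is generated by global sections, so Bertini's theorem applies. On the complement the entries of odd degree vanish. For $X_5$, $X_7$ and $X_{10}$ there remains, respectively, a general skew matrix of linear forms on a plane, a general $2 \times 3$ block of linear forms on a line, and a general skew $4 \times 4$ block at a point. In each case $M$ has rank four on this complement, so $X$ does not meet it.
\end{example}

\subsection{A presentation as a quotient}

If $\eps = \frac12$, let $G = GL_2$ and let $\chi = \det$. If $\eps = 0$, let $G = \CC^* \times SL_2$ and let $\chi$ be the first projection. We write weights of $G$ in terms of $H$ and $\sigma$, where $H$ is the weight of $\chi$ and $\pm 2\sigma$ are the roots. Thus $H^*(BG; \QQ) = \QQ[H, \sigma^2]$. A cocharacter $\lambda$ of the maximal torus is a pair
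\[ d = \langle H, \lambda\rangle \in \ZZ, \qquad k = \langle \sigma, \lambda \rangle \in d\eps + \ZZ.\]
Let $V_a$ be the two-dimensional representation with weights $e_a H \pm \sigma$, and set
\[ V := \bigoplus_{i=0}^6 \chi^{w_i} \oplus \bigoplus_{a=1}^5 V_a, \qquad U := \bigoplus_{a<b} \chi^{m_{ab}}.\]
We write points of $V$ as $(x, \phi)$, where $\phi$ is the $2 \times 5$ matrix with columns $\phi_a \in V_a$.

\begin{definition}
Let $W \subset V$ be the zero scheme of the equivariant map
\[ V \to U, \qquad (x, \phi) \mapsto \big(M_{ab}(x) - \phi_a \wedge \phi_b\big)_{a<b}.\]
\end{definition}

\begin{lemma}\label{l:git}
The scheme $W$ is an integral complete intersection. Its $\chi$-stable and $\chi$-semistable loci both equal $W^s = \{x \neq 0\}$. This locus is smooth, $G$ acts freely on it, and $W^s/G = X$.
\end{lemma}

\begin{proof}
The $SL_2$-invariant functions on $V$ are generated by the $x_i$ and the $\phi_a \wedge \phi_b$. On $W$ they are therefore generated by the $x_i$, so the semistable locus is $\{x \neq 0\}$. The map $\phi \mapsto (\phi_a \wedge \phi_b)$ is a principal $SL_2$-bundle over the skew matrices of rank two. Hence the semistable locus is a principal $SL_2$-bundle over the punctured affine cone of $X$. It is thus smooth and irreducible of dimension seven, and $G$ acts freely with quotient $X$. In particular every semistable point is stable.

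The complement is $\{x = 0,\ \op{rank} \phi \leq 1\}$, which has dimension six. Every component of $W$ has dimension at least $17 - 10 = 7$. So $W$ is an irreducible complete intersection. Being Cohen--Macaulay and generically reduced, it is reduced.
\end{proof}

\subsection{Ambient cohomology}

Define
\[ r_4 := \sigma^4 + E_2 H^2 \sigma^2 + E_4 H^4, \qquad r_5 := E_1 H \sigma^4 + E_3 H^3 \sigma^2 + E_5 H^5,\]
so that
\begin{equation}\label{e:r}
\prod_{a=1}^5 (e_a H \pm \sigma) = r_5 \pm \sigma r_4.
\end{equation}
We will work in the two rings
\[ \cA := \QQ[[H, \sigma^2]]/(r_4, r_5), \qquad \cB := \QQ[[H, \sigma]]/(\sigma r_4, r_5).\]
The divided difference
\[ \partial F := \frac{F(H, \sigma) - F(H, -\sigma)}{2\sigma}\]
carries the ideal $(\sigma r_4, r_5)$ into $(r_4, r_5)$. It therefore induces a $\QQ[[H]]$-linear map $\partial: \cB \to \cA$.

Let $\GG = [\{\phi : \op{rank}\phi = 2\}/G]$ be the weighted Grassmannian. It is a smooth closed substack of dimension six in the weighted projective space $\PP(m)$ with weights $m_{ab}$. There is a transverse cartesian square
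\begin{equation}\label{e:cart}
\begin{tikzcd}
X \ar[r, "\mu"] \ar[d, "\iota"'] & \GG \ar[d, "\nu"] \\
\PP(w) \ar[r, "M"] & \PP(m).
\end{tikzcd}
\end{equation}
On $\GG$ the $\phi_a$ define a surjection of bundles $\bigoplus_a \chi^{e_1 - e_a} \to V_1$ with kernel of rank three. The dual of this kernel, twisted by the rational class $e_1 H$, has total Chern class $\prod_a (1 + e_a H)/(1 - \sigma^2)$. The terms of degrees four and five are $r_4$ and $r_5$, so these classes vanish on $\GG$. We obtain ring homomorphisms
\[ \cA \to H^*(\GG; \QQ) \xrightarrow{\mu^*} H^*(X; \QQ).\]

\begin{definition}
The \emph{ambient projection} $\pr: H^*(X; \QQ) \to \QQ[H]/(H^4)$ is the $\QQ[H]$-linear map determined by
\[\int_X \pr(p)\, H^i = \int_X p\, H^i \quad \text{for all } i \geq 0.\]
We also write $\pr$ for the induced map on $\cA$.
\end{definition}

\begin{lemma}\label{l:ann}
If $p \in \cA$ satisfies $H^3 p = 0$, then $\pr(p) = 0$. In particular
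\begin{equation}\label{e:sigma}
\pr(\sigma^2) = - \frac{E_1E_4 - E_5}{E_1 E_2 - E_3}\, H^2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $p$ is homogeneous of degree $i \leq 3$. The rational cohomology of $\PP(m)$ is generated by $H$, so $\nu_* p = c H^{i+3}$ for some $c \in \QQ$, and the class of $\GG$ is a multiple of $H^3$. By the self-intersection formula, $\nu^*\nu_* p$ is a multiple of $H^3 p = 0$. Since $H$ is ample on $\GG$ and $i + 3 \leq 6$, we have $c = 0$. Now \eqref{e:cart} gives $\iota_* \mu^* p = M^* \nu_* p = 0$, and hence $\pr(p) = 0$.

For \eqref{e:sigma}, use the relation
\[ E_1 H r_4 - r_5 = H^3\big((E_1E_2 - E_3)\sigma^2 + (E_1E_4 - E_5)H^2\big)\]
and note that $E_1E_2 - E_3 > 0$.
\end{proof}

\section{Enumerative invariants}\label{s:enum}

\subsection{Gromov--Witten theory}

For $d \geq 1$, let $N_d$ be the sum of the degrees of the zero-cycles $[\overline{\mathcal M}_{0,0}(X, \beta)]^{vir}$ over all classes $\beta$ with $H \cdot \beta = d$.

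\begin{definition}
The \emph{small $J$-function} of $X$ in the direction of $H$ is
\[ J(Q, z) := Q^{H/z}\left( 1 + \sum_{\beta \neq 0} Q^{H \cdot \beta}\, ev_* \frac{[\overline{\mathcal M}_{0,1}(X, \beta)]^{vir}}{z(z - \psi)}\right).\]
\end{definition}

The divisor and dilaton equations give
\begin{equation}\label{e:J}
\pr J(Q, 1) = Q^H \left( 1 + \frac{1}{\kappa} \sum_{d \geq 1} N_d Q^d \,(d H^2 - 2H^3)\right).
\end{equation}

\subsection{Quasimaps}

A \emph{quasimap} of degree $d$ from $\PP^1$ is a morphism $u: \PP^1 \to [W/G]$ which sends the generic point to $X$ and has $\deg u^*\chi = d$. By Lemma~\ref{l:git} and \cite{CKM}, these form a proper moduli space carrying a perfect obstruction theory with tangent complex $R\Gamma(\PP^1, u^* T_{[W/G]})$. It is empty for $d<0$.

Let $\CC^*$ act on $\PP^1$ with tangent weight $z$ at $0$. Let $F_d$ be the union of the fixed components on which $u(\infty) \in X$, and let $ev: F_d \to X$ be evaluation at $\infty$. By \cite{GP}, $F_d$ has a virtual class and a virtual normal bundle.

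\begin{definition}[\cite{CK}]
The \emph{small $I$-function} is
\[ I(q, z) := \sum_{d \geq 0} q^d I_d(z), \qquad I_d(z) := ev_* \frac{[F_d]^{vir}}{e_{\CC^*}(N^{vir})}.\]
\end{definition}

We need the following case of genus zero wall-crossing. It was formulated in \cite{CK} and proven in this generality by Zhou. The form stated here results from his theorem by the dilaton and divisor equations.

\begin{theorem}[\cite{CK, Zho}]\label{t:wc}
Let a reductive group $G$ act on an affine variety $W$ with local complete intersection singularities. Suppose that for a character $\chi$ the stable and semistable loci agree and are smooth, and that $G$ acts freely on them with projective quotient $X$. Let $H \in H^2(X)$ be the class of $\chi$. If $I(q,z) = g_0(q) + g_1(q) H/z + O(z^{-2})$ for scalar series $g_0$ and $g_1$, then
\[ q^{H/z}\, I(q,z)/g_0(q) = J(Q, z), \qquad Q = q \exp(g_1/g_0).\]
\end{theorem}

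\subsection{The $I$-function}

\begin{notation}
For $n \in \ZZ$, let $[\xi]_n := \Gamma(1+\xi)/\Gamma(1+\xi+n) \in \QQ[[\xi]]$. Explicitly,
\[ [\xi]_n = \prod_{j=1}^n (\xi + j)^{-1} \quad (n \geq 0), \qquad [\xi]_n = \prod_{j=n+1}^{0} (\xi + j) \quad (n < 0).\]
For every $n$ we have
\begin{equation}\label{e:step}
[\xi]_{n-1} = (\xi + n)[\xi]_n.
\end{equation}
For $d \in \ZZ$ and $k \in d\eps + \ZZ$, set
\begin{align*}
t(d,k) &:= \prod_{a=1}^5 [e_a H + \sigma]_{de_a + k}\, [e_a H - \sigma]_{d e_a - k}, \\
c_d &:= \frac{\prod_{i} [w_i H]_{d w_i}}{\prod_{a<b} [m_{ab} H]_{d m_{ab}}} \in \QQ((H)).
\end{align*}
\end{notation}

For $d \geq 0$ the series $c_d$ is a unit of $\QQ[[H]]$. For $d<0$ it has a pole of order $10 - 7 = 3$. If $|k| > \max_a de_a$, then $t(d,k)$ is divisible by one of the two products \eqref{e:r} and so vanishes in $\cB$. The sum over $k$ in the next definition is therefore finite.

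\begin{definition}\label{d:Phi}
For $d \in \ZZ$ let
\[ b_d := (-1)^{2d\eps}\, \partial \sum_{k \in d\eps + \ZZ} (\sigma + k)\, t(d,k) \in \cA.\]
Define $\Phi_0, \ldots, \Phi_3 \in \QQ[[q]][\log q]$ by
\[ \Phi = \sum_{i=0}^3 \Phi_i H^i := q^H \sum_{d \geq 0} q^d \pr(c_d\, b_d).\]
\end{definition}

Changing the sign of $\sigma$ exchanges $t(d,k)$ and $t(d,-k)$. The sum defining $b_d$, taken over a large symmetric range of $k$, is thus odd in $\sigma$, and $\partial$ simply divides it by $\sigma$. Together with \eqref{e:sigma}, this makes $\Phi$ completely explicit.

\begin{proposition}\label{p:I}
For $d \geq 0$, the class $I_d(z)$ is homogeneous of degree zero in $H$, $\sigma$ and $z$, and $I_d(1)$ is the image of $c_d\, b_d$ in $H^*(X; \QQ)$.
\end{proposition}

\begin{proof}
We first describe $F_d$. Since $G$ acts freely on $W^s$, quasimaps have no nontrivial automorphisms. A family of fixed quasimaps is therefore a family of morphisms $[\PP^1/\CC^*] \to [W/G]$. On $F_d$ the restriction to $\PP^1 \setminus \{0\}$ is an invariant map to $X$, and hence is constant. So $\coprod_d F_d$ is the stack of morphisms $[\mathbb A^1/\CC^*] \to [W/G]$ which send $1$ into $X$.

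For a cocharacter $\lambda$, let $V_\lambda^+ \subset V$ be the sum of the nonnegative weight spaces. Let $P_\lambda \subset G$ be the parabolic subgroup whose Lie algebra $\mathfrak p_\lambda$ is the sum of the nonnegative weight spaces of $\mathfrak g$. The stack of all morphisms $[\mathbb A^1/\CC^*] \to [W/G]$ is the disjoint union of the stacks $[(W \cap V^+_\lambda)/P_\lambda]$ over conjugacy classes of $\lambda$, where $v$ corresponds to $\zeta \mapsto \lambda(\zeta) v$ \cite[Section~1.4]{HL}. Therefore
\[ F_d = \coprod_{\lambda = (d,k),\ k \geq 0} F_\lambda, \qquad F_\lambda = (W^s \cap V_\lambda^+)/P_\lambda.\]
Let $Y_\lambda = W^s/P_\lambda$. This is $X$ if $k = 0$, and is a $\PP^1$-bundle over $X$ if $k>0$. The scheme $F_\lambda$ is the zero scheme of the tautological section of the bundle $V/V_\lambda^+$ on $Y_\lambda$, and $ev$ is the projection to $X$.

Next we compute the obstruction theory. The class of $T_{[W/G]}$ in $K$-theory is $V - U - \mathfrak g$. On $F_\lambda \times \PP^1$, the bundle attached to a representation of $G$ is filtered by $\lambda$-weight. A weight $\xi$ with $\langle \xi, \lambda \rangle = n$ contributes a Chern root $\xi$ twisted by $\cO(n\cdot [0])$. Its contribution to $R\Gamma$ has Chern roots
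\begin{equation}\label{e:roots}
\begin{array}{ll}
\xi + jz,\quad 0 \leq j \leq n, & \text{in } H^0 \text{ if } n \geq 0, \\
\xi + jz,\quad n < j < 0, & \text{in } H^1 \text{ if } n<0.
\end{array}
\end{equation}
The fixed part consists of the terms with $j = 0$. All $\lambda$-weights $dm_{ab}$ of $U$ are nonnegative, so the fixed part has class
\[ V_\lambda^+ - U - \mathfrak p_\lambda = T_{Y_\lambda} - V/V_\lambda^+.\]
The virtual class of a projective scheme depends on the obstruction theory only through its class in $K$-theory \cite{Sie}. Hence $[F_\lambda]^{vir}$ is the localized Euler class of the tautological section, and its pushforward to $Y_\lambda$ is $e(V/V_\lambda^+)$.

Now set $z = 1$. By \eqref{e:roots}, the moving parts of $V$ and $U$, together with $e(V/V_\lambda^+)$, contribute $c_d\, t(d,k)$. If $k = 0$ there is no further factor. If $k > 0$, the roots of $\mathfrak g$ contribute
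\[ \frac{\prod_{j=1}^{2k} (2\sigma + j)}{\prod_{j=1}^{2k-1} (-2\sigma - j)} = (-1)^{2k-1}\, 2(\sigma + k).\]
The relative tangent bundle $\mathfrak g/\mathfrak p_\lambda$ of $Y_\lambda \to X$ has first Chern class $-2\sigma$, so pushforward to $X$ is given by $-\partial$. The contribution of $F_\lambda$ is therefore
\[ (-1)^{2k}\, c_d\, \frac{(\sigma + k)\,t(d,k) + (\sigma - k)\, t(d,-k)}{\sigma}.\]
Since $2k \equiv 2d\eps \pmod 2$, the sum over $k \geq 0$ is $c_d\, b_d$. Before we set $z=1$, each contribution is homogeneous of degree
\[d\Big(\sum_{a<b} m_{ab} - \sum_i w_i - 2\sum_a e_a\Big) = d\Big(2 \sum_a e_a - \sum_i w_i\Big) = 0. \qedhere\]
\end{proof}

\begin{theorem}\label{t:mirror}
Let $Q = \exp(\Phi_1/\Phi_0)$. Then in $\QQ[H]/(H^4)$,
\[ \frac{\Phi}{\Phi_0} = Q^H \left( 1 + \frac{1}{\kappa} \sum_{d \geq 1} N_d Q^d\, (dH^2 - 2H^3) \right).\]
\end{theorem}

\begin{proof}
By Proposition~\ref{p:I}, each $I_d(z)$ is a polynomial in $H/z$ and $\sigma^2/z^2$. So $I(q,z)$ has the form required in Theorem~\ref{t:wc}, with $\Phi_0 = g_0$ and $\Phi_1 = g_0 \log q + g_1$. The other hypotheses hold by Lemma~\ref{l:git}. Set $z=1$ in that theorem, apply $\pr$, and use \eqref{e:J}.
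\end{proof}

\section{The holomorphic period}\label{s:period}

We now evaluate $\Phi_0$. It will be useful to allow a polynomial weight in the sum defining $b_d$.

\begin{definition}
For $d \in \ZZ$ and $p \in \QQ[s,y]$, define
\[ L_d(p) := \partial \sum_{k \in d\eps + \ZZ} p(d + H, \sigma + k)\, t(d,k) \in \cA.\]
Let $\ell_d(p) \in \QQ$ be the constant term of $L_d(p)$. Thus $b_d = (-1)^{2d\eps} L_d(y)$.
\end{definition}

For $n \in \frac12\ZZ$, consider the entire function
\[ f_n(y) := \frac{1}{\Gamma(1+n+y)\,\Gamma(1+n-y)}.\]
It vanishes at each $k \in n + \ZZ$ with $|k| > n$, and it satisfies
\begin{equation}\label{e:lower}
f_{n-1}(y) = (n^2 - y^2) f_n(y).
\end{equation}
Given $r \geq 2$ and $n_1, \ldots, n_r \in \frac12 \ZZ$ which are congruent modulo $\ZZ$, we may therefore form the finite sum
\[ \Lambda(n_1, \ldots, n_r) := \sum_{k \in n_1 + \ZZ} \frac{d}{dy}\Big( y\, f_{n_1}(y) \cdots f_{n_r}(y) \Big)\Big|_{y=k}.\]

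Let $n_a = de_a$. At $H = 0$ we have
\[t(d,k) = \big(\Gamma(1+\sigma)\Gamma(1-\sigma)\big)^5 \prod_{a=1}^5 f_{n_a}(\sigma + k),\]
and the first factor is $1 + O(\sigma^2)$. The constant term of $\partial F$ is the derivative of $F$ with respect to $\sigma$ at the origin. Using \eqref{e:lower}, we obtain
\begin{equation}\label{e:ell}
\begin{aligned}
\ell_d(y) &= \Lambda(n_1, n_2, \ldots, n_5), \\
n_1^2\, \ell_d(y) - \ell_d(y^3) &= \Lambda(n_1 - 1, n_2, \ldots, n_5).
\end{aligned}
\end{equation}

\begin{proposition}\label{p:five}
Let $n_1, \ldots, n_5 \in \frac12\ZZ$ be congruent modulo $\ZZ$, with $n_a + n_b \geq 0$ for $a<b$. Then
\[ \Lambda(n_1, \ldots, n_5) = \frac{(-1)^{2n_1}}{(n_1+n_2)!\,(n_3+n_4)!\,(n_3+n_5)!\,(n_4+n_5)!} \sum_j u_j,\]
where $j \in n_1 + \ZZ$ runs from $-\min(n_3,n_4,n_5)$ to $\min(n_1,n_2)$, and
\begin{equation}\label{e:u}
u_j := \frac{(n_3+n_4+n_5+j)!}{(n_1-j)!\,(n_2-j)!\,(n_3+j)!\,(n_4+j)!\,(n_5+j)!}.
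\end{equation}
\end{proposition}

\begin{proof}
We use the convention that $1/n! = 0$ for a negative integer $n$. Expand $f_{n_1}f_{n_2}$ in the functions $f_j$, and $f_{n_3}f_{n_4}$ in the functions $f_l$, by Lemma~\ref{l:gauss} of the appendix. The series converge absolutely and locally uniformly, so they may be differentiated termwise. Every product $f_j f_l f_{n_5}$ which occurs has a zero of order at least three at each $k \in n_1+\ZZ$ with $|k| > \max_a n_a$. We may thus also sum over $k$ termwise. By Lemma~\ref{l:three}, the number $(-1)^{2n_1}(n_1+n_2)!\,(n_3+n_4)!\, \Lambda(n_1, \ldots, n_5)$ equals
\[ \sum_{j,l} \frac{1}{(n_1-j)!\,(n_2-j)!\,(n_3-l)!\,(n_4-l)!\,(j+l)!\,(n_5+j)!\,(n_5+l)!}.\]
A term vanishes unless $j$ lies in the stated range. For such $j$, Vandermonde's convolution gives
\begin{multline*}
\sum_l \frac{1}{(n_3-l)!\,(j+l)!\,(n_4-l)!\,(n_5+l)!} \\
= \frac{1}{(n_3+j)!\,(n_4+n_5)!} \binom{n_3+n_4+n_5+j}{n_3+n_5}.
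\end{multline*}
Substituting this yields the formula.
\end{proof}

\begin{theorem}\label{t:period}
With $n_a = de_a$ and $u_j$ as in \eqref{e:u},
\[ \Phi_0 = \sum_{d \geq 0} q^d\, \frac{\prod_{a \leq 2 < b}(n_a + n_b)!}{\prod_i (dw_i)!} \sum_j u_j.\]
\end{theorem}

\begin{proof}
The constant term of $c_d$ is $\prod_{a<b}(n_a+n_b)!/\prod_i (dw_i)!$. That of $b_d$ is $(-1)^{2n_1}\Lambda(n_1, \ldots, n_5)$, by \eqref{e:ell}. Now apply Proposition~\ref{p:five}.
\end{proof}

\section{Recurrences}\label{s:rec}

\subsection{The telescoping module}

For $g \in \QQ[s,y]$, define
\[ \Delta g := g(s, y + \tfrac12) \prod_{a=1}^5 (e_a s - y) - g(s, y - \tfrac12) \prod_{a=1}^5 (e_a s + y).\]

\begin{definition}
Let $\Omega$ be the quotient of $\QQ[s,y]$ by the $\QQ[s]$-submodule generated by $y^{2i}$ and $\Delta(y^{2i})$ for all $i \geq 0$.
\end{definition}

\begin{lemma}\label{l:free}
The $\QQ[s]$-module $\Omega$ is free with basis $y$, $y^3$. For each $d \in \ZZ$, the map $L_d$ factors through $\Omega$.
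\end{lemma}

\begin{proof}
The polynomial $\Delta(y^{2i})$ has leading term $-2y^{2i+5}$ in $y$. Hence $y$, $y^3$ and the listed generators together form a $\QQ[s]$-basis of $\QQ[s,y]$. This proves the first claim.

The map $L_d$ is $\QQ[s]$-linear, where $s$ acts on $\cA$ as $d + H$. The sum defining $L_d(y^{2i})$ is even in $\sigma$, so $\partial$ kills it. With $s = d+H$ and $y = \sigma + k$, equation \eqref{e:step} gives
\[ t(d,k) \prod_a (e_a s - y) = t(d,k+1) \prod_a (e_a s + y + 1).\]
Thus the sum defining $L_d(\Delta g)$ telescopes in $\cB$, and is zero.
\end{proof}

The numbers $e_a \pm \eps$ are nonnegative integers. Define
\[ R(s,y) := \prod_{a=1}^5 \left( \prod_{i=0}^{e_a + \eps - 1} (e_a s + y - i) \prod_{i=0}^{e_a - \eps - 1} (e_a s - y - i) \right),\]
and let $T$ be the operator on $\QQ[s,y]$ given by
\[(Tp)(s,y) := R(s,y)\, p(s-1, y - \eps).\]

\begin{lemma}\label{l:shift}
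For all $d \in \ZZ$ we have $L_{d-1} = L_d \circ T$. For $d<0$ we have $b_d = 0$.
\end{lemma}

\begin{proof}
Repeated use of \eqref{e:step} gives
\[t(d-1, k - \eps) = R(d+H, \sigma + k)\, t(d,k),\]
which proves the first claim.

Let $d<0$. If $k \neq 0$, then $|k| > \max_a de_a$ and $t(d,k) = 0$ in $\cB$. The element $t(d,0)$, when it occurs, is divisible by $e_aH + \sigma$ for each $a$ with $e_a > 0$, counted with multiplicity. At most one $e_a$ is zero. Therefore $\sigma\, t(d,0)$ is divisible by $\prod_a (e_a H + \sigma)$, and it too vanishes in $\cB$.
\end{proof}

\subsection{Independence of the constant terms}

\begin{lemma}\label{l:indep}
Suppose $E_2^2 - 4E_4$ is not a square in $\QQ$. If $\alpha, \beta \in \QQ(s)$ satisfy
\[\alpha(d)\, \ell_d(y) + \beta(d)\, \ell_d(y^3) = 0\]
for all large integers $d$, then $\alpha = \beta = 0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:five}, $\ell_d(y) \neq 0$ for $d \geq 0$. So it suffices to show that $\ell_d(y^3)/\ell_d(y)$ does not agree with an element of $\QQ(d)$ for all large $d$. Let $n_a = de_a$ and let
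\[ \bar\jmath_d := \frac{\sum_j j\, u_j}{\sum_j u_j}.\]
Replacing $n_1$ by $n_1 - 1$ multiplies $u_j$ by $n_1 - j$. For $d \geq 1$, Proposition~\ref{p:five} and \eqref{e:ell} then give
\[ n_1^2 - \frac{\ell_d(y^3)}{\ell_d(y)} = (n_1 + n_2)(n_1 - \bar\jmath_d).\]
If the left side were a rational function of $d$ over $\QQ$, then $\bar\jmath_d/d$ would be one as well. We show instead that $\bar\jmath_d/d$ has an irrational limit.

The ratio
\[ \frac{u_{j+1}}{u_j} = \frac{(n_3+n_4+n_5+j+1)(n_1-j)(n_2-j)}{(n_3+j+1)(n_4+j+1)(n_5+j+1)}\]
is decreasing in $j$. As a function of $\tau = j/d$, it converges as $d \to \infty$ to
\[ h(\tau) := \frac{(e_3+e_4+e_5+\tau)(e_1-\tau)(e_2-\tau)}{(e_3+\tau)(e_4+\tau)(e_5+\tau)},\]
locally uniformly on the interval $-\min(e_3,e_4,e_5) < \tau < \min(e_1,e_2)$. This interval is nonempty because the $m_{ab}$ are positive. On it $h$ decreases strictly from $\infty$ to $0$, so it takes the value $1$ at a unique point $\tau_0$. For any $\delta>0$, the terms $u_j$ with $|j/d - \tau_0| > \delta$ are therefore exponentially small in $d$ relative to the largest term. There are $O(d)$ terms, all positive, and so $\bar\jmath_d/d \to \tau_0$.

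Let $S_1, S_2, S_3$ be the elementary symmetric functions of $e_3, e_4, e_5$. In the equation $h(\tau_0) = 1$ the cubic terms cancel, leaving
\[ (e_1+e_2)\, \tau_0^2 + (E_2 - 2e_1e_2)\, \tau_0 + S_3 - e_1e_2S_1 = 0.\]
Here we used $E_2 = S_2 + (e_1+e_2)S_1 + e_1e_2$. Since $E_4 = (e_1+e_2)S_3 + e_1e_2S_2$, the discriminant of this quadratic equals $E_2^2 - 4E_4$. Hence $\tau_0$ is irrational.
\end{proof}

\subsection{Differential equations}

Let $\theta = q\, d/dq$.

\begin{theorem}\label{t:transfer}
Suppose $E_2^2 - 4E_4$ is not a square in $\QQ$. Let
\[\cD = \sum_{j=0}^r q^j P_j(\theta), \qquad P_j \in \QQ[\theta].\]
If $\cD \Phi_0 = 0$, then $\cD \Phi_i = 0$ for $i = 1, 2, 3$.
\end{theorem}

\begin{proof}
For $d \geq 0$, the coefficient of $q^{d+H}$ in $\cD\Phi$ is $\pr(C_d)$, where
\[ C_d := \sum_{j=0}^{\min(d,r)} P_j(d - j + H)\, c_{d-j}\, b_{d-j} \in \cA.\]
By hypothesis each $C_d$ has zero constant term. By Lemma~\ref{l:ann}, it is enough to prove that $H^3 C_d = 0$.

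By \eqref{e:step} there are rational functions $\gamma_j \in \QQ(s)$, independent of $d$, such that
\[ \gamma_j(d+H) = c_{d-j}/c_d \in \QQ((H)) \quad \text{for all } d \in \ZZ.\]
Define
\[ \Xi := \sum_{j=0}^r (-1)^{2j\eps} P_j(s-j)\, \gamma_j(s)\, T^j(y) \in \QQ(s)[y].\]
Let $\cO_d$ be the localization of $\QQ[s]$ at the ideal $(s-d)$. The map $L_d$ extends $\cO_d$-linearly to $\cO_d[y]$ and factors through $\cO_d \otimes \Omega$. By Lemma~\ref{l:shift},
\begin{equation}\label{e:Tj}
L_d(T^j y) = (-1)^{2(d-j)\eps}\, b_{d-j}.
\end{equation}

We first show that $\Xi$ is zero in $\QQ(s) \otimes \Omega$. Write its class as $\alpha(s) y + \beta(s) y^3$. For $d \geq r$ the $\gamma_j$ lie in $\cO_d$, and \eqref{e:Tj} gives
\[C_d = (-1)^{2d\eps} c_d\, L_d(\Xi).\]
Taking constant terms, we find $\alpha(d) \ell_d(y) + \beta(d) \ell_d(y^3) = 0$ for all large $d$. Lemma~\ref{l:indep} shows that $\alpha = \beta = 0$.

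Now fix any $d \geq 0$. Each $c_{d-j}/c_d$ has a pole of order at most three, so $(s-d)^3\, \Xi$ lies in $\cO_d[y]$. Since $\Omega$ is free, the map $\cO_d \otimes \Omega \to \QQ(s) \otimes \Omega$ is injective. Hence $L_d\big((s-d)^3\, \Xi\big) = 0$. After multiplying by $c_d$ and using \eqref{e:Tj}, this reads
\[ \sum_{j=0}^r P_j(d-j+H)\, (H^3 c_{d-j})\, b_{d-j} = 0,\]
where every $H^3c_{d-j}$ lies in $\QQ[[H]]$. The terms with $j>d$ vanish by Lemma~\ref{l:shift}, and the remaining terms sum to $H^3 C_d$.
\end{proof}

\section{Relation to the mirror families}\label{s:mirror}

\subsection{The periods}

We take the following facts from \cite{Kan}. For each of the four threefolds, the proposed mirror family has a holomorphic period $\Pi = \sum_{d \geq 0} \pi_d q^d$ with coefficients
\begin{align*}
X_5: \quad \pi_d &= \binom{2d}{d} \sum_{k=0}^d \binom{d}{k}\binom{d+k}{d}\binom{2d+2k}{d+k}\binom{2d+k}{2k}, \\
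X_7: \quad \pi_d &= \binom{2d}{d}^2 \sum_{k=0}^{2d} \binom{2d}{k}^2 \binom{d+k}{k}, \\
X_{10}: \quad \pi_d &= \binom{2d}{d} \sum_{k=0}^{2d} (-1)^{d+k} \binom{2d}{k}^4, \\
X_{13}: \quad \pi_d &= \binom{2d}{d}^2 \sum_{k=0}^d \binom{d}{k}^2 \binom{2d+k}{d}.
\end{align*}
The period is annihilated by the Picard--Fuchs operator $\cD = \sum_j q^j P_j(\theta)$, which has order four and rational coefficients, with $P_0$ a nonzero multiple of $\theta^4$.

Such an operator has a unique solution of the form $q^H(1 + O(q))$ with values in $\QQ[H]/(H^4)$. Its four components are the \emph{Frobenius basis}.

\begin{proposition}\label{p:match}
For each of $X_5$, $X_7$, $X_{10}$ and $X_{13}$ we have $\Phi_0 = \Pi$.
\end{proposition}

\begin{proof}
Order the $e_a$ as in \eqref{e:table}, and put $k = j + \min(n_3, n_4, n_5)$ in Theorem~\ref{t:period}. The coefficient of $q^d$ in $\Phi_0$ becomes
\begin{align*}
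X_5: \quad & \frac{(2d)!^3}{d!^4} \sum_k \frac{(2d+k)!}{(2d-k)!^2\, k!^3}, \\
X_7: \quad & \frac{(2d)!^4}{d!^5} \sum_k \frac{(d+k)!}{(2d-k)!^2\, k!^3}, \\
X_{10}: \quad & \frac{(2d)!^3}{d!^4} \sum_k \frac{(2d+k)!}{(d-k)!^2\, (d+k)!^2\, k!}, \\
X_{13}: \quad & \frac{(2d)!^2}{d!^3} \sum_k \frac{(2d+k)!}{(d-k)!^2\, k!^2\, (d+k)!}.
\end{align*}
For $X_7$ and $X_{13}$ this agrees with $\pi_d$ term by term. For $X_{10}$ it equals $\pi_d$ by Lemma~\ref{l:ten}. For $X_5$ it equals $\binom{2d}{d}^2 \sum_k \binom{2d}{k}^2\binom{2d+k}{k}$, which is $\pi_d$ by Lemma~\ref{l:deg5}.
\end{proof}

\subsection{The mirror conjecture}

Divide $\cD$ by its leading coefficient to write it as $\theta^4 + p_3(q)\theta^3 + \cdots$. The \emph{Yukawa coupling} of the mirror family is the series $Y(q)$ determined by
\[ \theta Y = -\tfrac12\, p_3\, Y, \qquad Y(0) = \kappa.\]

\begin{theorem}\label{t:main}
Let $X$ be one of $X_5$, $X_7$, $X_{10}$, $X_{13}$. Then $\Phi_0, \ldots, \Phi_3$ is the Frobenius basis of $\cD$. With $Q = \exp(\Phi_1/\Phi_0)$,
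\[ \kappa + \sum_{d \geq 1} d^3 N_d Q^d = \kappa \left(Q \frac{d}{dQ}\right)^2 \frac{\Phi_2}{\Phi_0} = \frac{Y(q)}{\Pi(q)^2\, (\theta \log Q)^3}.\]
In other words, the genus zero invariants predicted in \cite{Kan} are the Gromov--Witten invariants of $X$ in every degree.
\end{theorem}

\begin{proof}
In the four cases $E_2^2 - 4E_4$ equals $80$, $48$, $32$ and $17$ respectively, and none of these is a square. By Proposition~\ref{p:match} we have $\cD\Phi_0 = 0$, so Theorem~\ref{t:transfer} gives $\cD \Phi = 0$. Since $\Phi = q^H(1 + O(q))$, its components are the Frobenius basis.

Let $K$ denote the left side of the formula, and let primes denote derivatives with respect to $\log Q$. Theorem~\ref{t:mirror} gives
\[ (\Phi_2/\Phi_0)'' = K/\kappa, \qquad (\Phi_3/\Phi_0)'' = (K/\kappa) \log Q.\]
The first of these is the first asserted equality. Together they show that the Wronskian of the four functions $\Phi_i/\Phi_0$ with respect to $\log Q$ is $(K/\kappa)^2$. The Wronskian of the $\Phi_i$ with respect to $\log q$ is therefore
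\[\Phi_0^4\, (\theta \log Q)^6\, (K/\kappa)^2.\]
It has constant term $1$, so by Abel's identity it equals $(Y/\kappa)^2$. Taking square roots proves the second equality.
\end{proof}

\begin{example}
For $X_{13}$ the operator of \cite{Kan} is
\begin{align*}
\cD = {}& 169\, \theta^4 - q\,(59397\theta^4 + 117546\theta^3 + 86827\theta^2 + 28054\theta + 3380) \\
& + 2^4 q^2 (6386\theta^4 - 1774\theta^3 - 17898\theta^2 - 11596\theta - 2119) \\
& + 2^8 q^3 (67\theta^4 + 1248\theta^3 + 1091\theta^2 + 312\theta + 26) - 2^{12} q^4 (2\theta+1)^4,
\end{align*}
and $Y = (13 - 16q)/(1 - 349q - 256q^2)$.
\end{example}

\begin{example}
The invariant $N_1$ can be computed directly from Definition~\ref{d:Phi}, without the operator $\cD$. By Theorem~\ref{t:mirror} it is $\kappa$ times the coefficient of $H^2$ in $\pr(c_1b_1)$. One finds:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \pr(\sigma^2) & \pr(c_1 b_1) \bmod H^3 & N_1 \\ \hline
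X_5 & -\frac35 H^2 & 76 + 452H + 444H^2 & 2220 \\
X_7 & -\frac{9}{28} H^2 & 48 + 258H + \frac{1434}{7}H^2 & 1434 \\
X_{10} & -\frac15 H^2 & 28 + 132H + \frac{444}{5}H^2 & 888 \\
X_{13} & -\frac{11}{52} H^2 & 20 + 86H + \frac{647}{13}H^2 & 647
\end{array}
\]
\end{example}

\section{Appendix}

This appendix proves the summation formulas used in Sections~\ref{s:period} and~\ref{s:mirror}. The classical hypergeometric identities quoted below may be found in \cite{AAR}. As before, $1/n! = 0$ for a negative integer $n$.

\subsection{Products of the functions $f_n$}

\begin{lemma}\label{l:gauss}
Let $m, n \in \frac12\ZZ$ be congruent modulo $\ZZ$, with $m + n \geq 0$. Then
\[ f_m(y) f_n(y) = \frac{1}{(m+n)!} \sum_{j \in m + \ZZ} \frac{f_j(y)}{(m-j)!\,(n-j)!},\]
and the series converges absolutely and locally uniformly in $y \in \CC$.
\end{lemma}

\begin{proof}
Assume $m \leq n$. By \eqref{e:lower}, $f_{m-i} = (-m-y)_i\, (-m+y)_i\, f_m$ in Pochhammer notation. The sum over $j$ is therefore
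\[ \frac{f_m(y)}{(n-m)!}\ {}_2F_1(-m-y,\, -m+y;\ n-m+1;\ 1).\]
Its $i$th term is $O(i^{-m-n-2})$, locally uniformly in $y$. Gauss's formula
\[{}_2F_1(a,b;c;1) = \frac{\Gamma(c)\,\Gamma(c-a-b)}{\Gamma(c-a)\,\Gamma(c-b)}, \qquad \op{Re}(c-a-b) > 0,\]
evaluates the sum as $(m+n)!\, f_m(y) f_n(y)$.
\end{proof}

\begin{lemma}\label{l:three}
For all $n_1, n_2, n_3 \in \frac12\ZZ$ which are congruent modulo $\ZZ$,
\[ \Lambda(n_1,n_2,n_3) = \frac{(-1)^{2n_1}}{(n_1+n_2)!\,(n_1+n_3)!\,(n_2+n_3)!}.\]
\end{lemma}

\begin{proof}
Let $F = f_{n_1}f_{n_2}f_{n_3}$. Then
\[F(y)\prod_a (n_a - y) = F(y+1) \prod_a (n_a + y + 1).\]
So the derivatives at the points of $n_1 + \ZZ$ of the function
\[ F(y) \Big( \prod_a (n_a + y) - \prod_a (n_a - y)\Big) = 2y\,(y^2 + n_1n_2 + n_1n_3 + n_2n_3)\,F(y)\]
sum to zero. Combining this with \eqref{e:lower} gives
\[ \Lambda(n_1 - 1, n_2, n_3) = (n_1+n_2)(n_1+n_3)\, \Lambda(n_1,n_2,n_3).\]
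The right side of the asserted formula satisfies the same recursion, and both sides are symmetric in the $n_a$.

We have $\Lambda(0,0,0) = 1$, since only $k=0$ contributes. Also $f_{1/2}(\frac12) = 1$ and $f_{1/2}'(\frac12) = -1$. Hence each of $k = \pm\frac12$ contributes $-\frac12$ to $\Lambda(\frac12,\frac12,\frac12)$, which is therefore $-1$. Starting from these two cases, the recursion proves the formula for all nonnegative $n_a$, because the multipliers which occur are nonzero. Applying the recursion downward then proves it in general.
\end{proof}

\subsection{Two binomial identities}

\begin{lemma}\label{l:ten}
For $d \geq 0$,
\[ \sum_{k=-d}^{d} (-1)^k \binom{2d}{d+k}^4 = \frac{(2d)!^2}{d!^2} \sum_{j=0}^d \frac{(2d+j)!}{(d-j)!^2\,(d+j)!^2\, j!}.\]
\end{lemma}

\begin{proof}
The left side is $(2d)!^4 \sum_k (-1)^k f_d(k)^4$. For $j<0$ the function $f_j$ vanishes on $\ZZ$, so by Lemma~\ref{l:gauss} this equals
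\[ (2d)!^3 \sum_{j=0}^d \frac{1}{(d-j)!^2} \sum_k (-1)^k f_j(k) f_d(k)^2.\]
Dixon's identity states that for nonnegative integers $a$, $b$, $c$,
\[ \sum_{k \in \ZZ} (-1)^k f_a(k) f_b(k) f_c(k) = \frac{(a+b+c)!}{a!\,b!\,c!\,(a+b)!\,(a+c)!\,(b+c)!}.\]
Apply it with $(a,b,c) = (j,d,d)$.
\end{proof}

\begin{lemma}\label{l:deg5}
For $d \geq 0$,
\[ \binom{2d}{d} \sum_{k=0}^{2d} \binom{2d}{k}^2 \binom{2d+k}{k} = \sum_{k=0}^d \binom{d}{k}\binom{d+k}{d}\binom{2d+2k}{d+k}\binom{2d+k}{2k}.\]
\end{lemma}

\begin{proof}
Gauss's quadratic transformation gives the identity of polynomials
\[{}_2F_1(-2d,\, 2d+1;\, 1;\, x) = {}_2F_1\big(-d,\, d+\tfrac12;\, 1;\, 4x(1-x)\big).\]
After multiplication by $\binom{2d}{d}$ it reads
\begin{multline*}
\binom{2d}{d} \sum_k (-1)^k \binom{2d}{k}\binom{2d+k}{k} x^k \\
= \sum_k (-1)^k \binom{d}{k}\binom{d+k}{d}\binom{2d+2k}{d+k} x^k(1-x)^k.
\end{multline*}
Apply the linear functional $x^k \mapsto (-1)^k\binom{2d}{k}$ to both sides. By Vandermonde's convolution it sends $x^k(1-x)^k$ to
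\[(-1)^k \sum_i \binom{k}{i}\binom{2d}{k+i} = (-1)^k \binom{2d+k}{2k},\]
and the lemma follows.
\end{proof}

\end{document}
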